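\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of hitting time mixing for random $k$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shang, Shen, Zeng and Zhang proved that, for $2\le k=o(n/(\log n)^4)$, the
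random $k$-cycle walk on $\Sym_n$ is nearly uniform at the moment when its last
untouched card is touched. We give a short proof of their theorem from textbook
facts. It covers all $k=o(n)$ and bounds the total variation error by
$O(k/n+e^{-\sqrt{\log n}/2})$. The proof uses no Poisson approximation and no
marking scheme, and the two character estimates that it needs are derived
directly from the Young symmetrizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\sigma_1,\sigma_2,\ldots$ be independent uniform $k$-cycles in $\Sym_n$.
The random $k$-cycle walk is $X_t=\sigma_t\cdots\sigma_1$. A cycle
\emph{touches} the cards in its support. Let $S_t$ be the set of cards touched
by none of $\sigma_1,\ldots,\sigma_t$, and let
\[
\tau:=\min\{t:S_t=\emptyset\}.
\]
Untouched cards are fixed points, so the walk is far from uniform before time
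$\tau$. Hitting time mixing is the assertion that it is close to uniform at
time $\tau$.

Cutoff at time $(n/k)\log n$ is due to Diaconis-Shahshahani \cite{DS} for $k=2$,
to Berestycki-Schramm-Zeitouni \cite{BSZ} for fixed $k$, and to Hough
\cite{Hough} and Berestycki-\c{S}eng\"ul \cite{BS} for $k=o(n)$. Limit profiles
were found by Teyssier \cite{Tey20} and by Nestoridi and Olesker-Taylor
\cite{NOT}. Hitting time mixing for transpositions, conjectured by Berestycki
(see \cite[Conjecture 1.2]{Tey20}), was proved by Jain-Sawhney \cite{JS}. Their
method was adapted to $k$-cycles by Shang-Shen-Zeng-Zhang \cite{SSZZ}, and to
star transpositions by Jain-Nestoridi \cite{JN}. We reprove the main theorem of
\cite{SSZZ} in the following stronger form.

\begin{thm}\label{thm:main}
Let $2\le k\le n$. Let $U$ be the uniform measure on $\Alt_n$ if $k$ is odd, and
on $\Sym_n$ if $k$ is even. Then, for an absolute constant $C$,
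\[
\dtv(X_\tau,U)\le C\left(\frac kn+\exp\left(-\tfrac12\sqrt{\log n}\right)\right).
\]
\end{thm}

For $k=o(n/(\log n)^4)$ the right-hand side is $o((\log n)^{-4})$. This implies
\cite[Theorem 1.1]{SSZZ}, which gives the bound $\exp(-(\log\log n)^{1/2+o(1)})$
in that range.

As in \cite{JS,SSZZ}, we first compare $X_t$ with an explicit measure at a fixed
time.

\begin{defi}\label{def:nu}
For $A\subseteq[n]$ with $|A|\le n-2$, let $U_t^A$ be the uniform measure on the
permutations that have sign $(-1)^{(k-1)t}$ and fix $A$ pointwise. Write
$U_t:=U_t^\emptyset$. For $t\ge1$, set
\[
\nu_t:=\sum_A\PP(S_t=A)\,U_t^A .
\]
\end{defi}

\begin{thm}\label{thm:fixed}
There is an absolute constant $c\in(0,1/4]$ such that, whenever $2\le k\le cn$
and $n(1-k/n)^t\le\sqrt{\log n}$,
\[
\dtv(X_t,\nu_t)\le kt\,n^{-3/2+o(1)}.
\]
\end{thm}

The outline of our proof is that of Jain-Sawhney: prove a fixed-time
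approximation by Plancherel's formula, condition on $S_t$ by self-reducibility
and inclusion-exclusion, and then pass to time $\tau$. The treatment of the sign
in $\nu_t$ follows Shen \cite{Shen}. The observation that the wait for the last
card randomizes the parity of $\tau$ is from \cite{SSZZ}. We simplify each of
the three steps.

\emph{Character estimates.} The proof in \cite{SSZZ} imports its estimates from
\cite{Shen}, where they are obtained from the character asymptotics of
\cite{Hough,NOT} by a case analysis in $k$ and in the partition. We use two
bounds, neither of which has cases in $k$, and prove both. Their starting point
is due to F\'eray-\'Sniady, who wrote character ratios as averages of
coefficients of the Young symmetrizer \cite[Section 2.1]{FS}. They also noted,
without pursuing it, that characters are dominated by moments of a Gaussian
matrix shaped like the Young diagram \cite[Corollary 8]{FS}. We use a matrix of
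random signs and bound its $\ell^k$ spectral norm by an $\ell^2$ norm, which
reduces every $k$ to a computation for $k=2$.

\emph{Conditioning.} The comparison measures of \cite{JS,Shen,SSZZ} fix a
Poisson number of cards, whereas $\nu_t$ uses the true law of $S_t$. It is
therefore self-reducible in exactly the same way as the walk, and conditioning
on $S_t$ takes a single M\"obius inversion.

\emph{Stopping.} In place of the two marking schemes and four coupled chains of
\cite{SSZZ}, we look only at the last step. If one card is untouched and the
others are uniformly shuffled, then a random cycle through that card leaves the
deck within $1/n$ of uniform on its parity class.

Apart from the textbook representation theory recalled in
Section~\ref{sec:prelim}, the only outside result that we use is the bounded
differences inequality.

\subsection{Future directions}

It is conjectured in \cite[Conjecture 1.5]{SSZZ} that $X_\tau$ is close to the
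mixture $\sum_t\PP(\tau=t)U_t$ for all $2\le k\le n-1$, and this is proved there
also when $n-k=o(\sqrt n)$. Remark~\ref{rmk:linear} confirms the conjecture for
$k\le cn/2$. Our character estimates do not reach the remaining range, where the
results of \cite{OTT,Tey26} may help.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $(a)_b=a(a-1)\cdots(a-b+1)$, and $\law(X)$
for the law of $X$. For a signed measure $f$ on $\Sym_n$ we put
$\|f\|=\sum_\pi|f(\pi)|$, so that $\dtv(\mu,\nu)=\frac12\|\mu-\nu\|$. Implied
constants are absolute, and $o(1)$ terms tend to zero as $n\to\infty$, uniformly
in all other parameters. Throughout,
\[
p:=1-\frac kn,\qquad \gamma:=\sqrt{\log n},\qquad
u_r:=\frac{(n-r)_k}{(n)_k}=\frac{(n-k)_r}{(n)_r}\le p^r .
\]
Thus $\PP(T\subseteq S_t)=u_r^t$ for every set $T$ of $r$ cards.

\subsection{Outline of the paper}

Section~\ref{sec:fixed} contains the character estimates and the proof of
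Theorem~\ref{thm:fixed}. Section~\ref{sec:hitting} deduces
Theorem~\ref{thm:main}.

\section{The walk at a fixed time}\label{sec:fixed}

\subsection{Background on characters}\label{sec:prelim}

For a partition $\lambda\vdash n$, let $V_\lambda$ be the corresponding
irreducible representation, with character $\chi_\lambda$ and dimension
$d_\lambda$. Let $s_\lambda$ be the value of $\chi_\lambda/d_\lambda$ on
$k$-cycles. We write $\lambda'$ for the conjugate partition and $\lambda^*$ for
$\lambda$ without its first row. When $\lambda$ is given, $r$ always denotes
$n-\lambda_1$. We use the following facts; see \cite[Lectures 2 and 4]{FH}.

\begin{enumerate}
\item[(F1)] We have $\chi_{\lambda'}=\sgn\cdot\chi_\lambda$ and
$\sum_{\lambda\vdash n}d_\lambda^2=n!$. By Schur's lemma,
$\E\chi_\lambda(X_t)=d_\lambda s_\lambda^t$.

\item[(F2)] The characters are real and form an orthonormal basis of the class
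functions. Hence, by Cauchy-Schwarz, every real class function $f$ satisfies
\[
\|f\|^2\le n!\sum_\pi f(\pi)^2
=\sum_{\lambda\vdash n}\Big(\sum_\pi f(\pi)\chi_\lambda(\pi)\Big)^2 .
\]

\item[(F3)] (Branching rule.) The average of $\chi_\lambda$ over the
permutations fixing $j$ given cards equals the number $K_\lambda(j)$ of standard
tableaux of shape $\lambda$ whose first row begins with $1,\ldots,n-j$. In
particular, $K_\lambda(n)=d_\lambda$.

\item[(F4)] (Young symmetrizer; \cite[Theorem 4.3 and Lemma 4.26]{FH}.) Identify
the cards with the boxes of $\lambda$. Let $R_\lambda$ and $C_\lambda$ be the
subgroups preserving each row and each column, respectively, and set
\[
y_\lambda:=\sum_{\rho\in R_\lambda,\ \kappa\in C_\lambda}\sgn(\kappa)\,\rho\kappa .
\]
Then $e_\lambda:=d_\lambda y_\lambda/n!$ is idempotent, and
$\mathbb C[\Sym_n]e_\lambda\cong V_\lambda$.
\end{enumerate}

\subsection{Character estimates for the walk}

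Write $(a,b)$ for the box in row $a$ and column $b$. Consider the $(n)_k$
sequences $x=(x_i)_{i\in\Z/k\Z}$ of distinct boxes $x_i=(a_i,b_i)$ of $\lambda$.
Call $x$ \emph{balanced} if the $k$ pairs $(a_{i+1},b_i)$ are the boxes
$x_1,\ldots,x_k$ in some order. The next lemma is a form of the formula in
\cite[Section 2.1]{FS}.

\begin{lemma}\label{lem:sym}
We have $(n)_k\,s_\lambda=\sum_x\omega(x)$, with weights
$\omega(x)\in\{0,\pm1\}$ such that $\omega(x)=0$ unless $x$ is balanced, and
$\omega(x)=1$ if $x$ lies in the first row.
\end{lemma}

\begin{proof}
By (F4),
$\chi_\mu(e_\lambda)=\dim e_\lambda V_\mu=\dim\Hom_{\Sym_n}(V_\lambda,V_\mu)$,
which is $1$ for $\mu=\lambda$ and $0$ otherwise. By (F2), averaging the
coefficients of $y_\lambda$ over conjugacy classes therefore gives the function
$\chi_\lambda/d_\lambda$. So the formula holds if $\omega(x)$ is the coefficient
of the cycle $\sigma=(x_1\,\cdots\,x_k)$ in $y_\lambda$. Since
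$R_\lambda\cap C_\lambda$ is trivial, this coefficient lies in $\{0,\pm1\}$, and
it is $1$ if $\sigma\in R_\lambda$.

If $\omega(x)\ne0$, write $\sigma=\rho\kappa$. For every box $z$, the box
$\kappa(z)$ lies in the column of $z$ and in the row of $\sigma(z)$. Hence
$\kappa$ fixes every fixed point of $\sigma$, so it permutes $x_1,\ldots,x_k$.
As $\kappa(x_i)=(a_{i+1},b_i)$, the sequence $x$ is balanced.
\end{proof}

When the first row is long, nearly all balanced sequences lie inside it. This
gives our first estimate, which plays the role of \cite[Theorem 5(a)]{Hough}.

\begin{prop}\label{prop:long}
If $r\le n/8$ and $2\le k\le n/4$, then
\[
\left|\frac{s_\lambda}{u_r}-1\right|\le\eta_r:=\frac{4r^2+32kr}{n^2}.
\]
\end{prop}

\begin{proof}
Classify sequences by the set $J$ of indices $i$ with $x_i$ outside the first
row. Those with $J=\emptyset$ contribute $(n-r)_k=u_r(n)_k$ to the sum in
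Lemma~\ref{lem:sym}. It suffices to show that there are at most
$\eta_r(n-r)_k$ other balanced sequences. Note that every factor of $(n-r)_k$ is
at least $n/2$. In particular, the number of sequences with $J=\Z/k\Z$ is at
most
\[
r^k\le(2r/n)^k(n-r)_k\le(4r^2/n^2)(n-r)_k.
\]

Any other nonempty $J$ consists of $q\ge1$ maximal cyclic intervals. Let
$j=|J|$, and let $I$ be the set of the $q$ indices immediately preceding these
intervals. If $x$ is balanced and $i\in I$, then $(a_{i+1},b_i)$ is a box of $x$
outside the first row. So $x_i$ is the top box of a column containing some $x_l$
with $l\in J$. Choose first the boxes indexed by $J$, then those indexed by $I$,
and then the rest. Since $(j)_q\le q!\,2^j$, the number of balanced sequences
with this $J$ is at most
\[
r^j\,(j)_q\,(n-r)_{k-j-q}
\le(n-r)_k\;q!\left(\frac2n\right)^q\left(\frac{4r}n\right)^j .
\]
The set $J$ is determined by $I$ and the lengths of the $q$ intervals. Summing
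over $J$ and dividing by $(n-r)_k$ thus gives at most
\[
\sum_{q\ge1}\binom kq\,q!\left(\frac2n\sum_{\ell\ge1}\Big(\frac{4r}n\Big)^\ell\right)^q
\le\sum_{q\ge1}\left(\frac{16kr}{n^2}\right)^q\le\frac{32kr}{n^2}.\qedhere
\]
\end{proof}

Our second estimate holds for all shapes. Its proof uses the bounded differences
inequality \cite{McD}: if $F$ is a function of $n$ independent random variables,
and changing any one of them changes $F$ by at most $h$, then
$\PP(|F-\E F|\ge v)\le2\exp(-2v^2/(nh^2))$ for all $v>0$.

\begin{prop}\label{prop:all}
There is an absolute constant $C_0$ such that, if $\lambda_1'\le\lambda_1$ and
$2\le k\le n/4$, then
\[
s_\lambda^2\le\left(\frac{\lambda_1}n+C_0\sqrt{\frac kn}\right)^k .
\]
\end{prop}

\begin{proof}
Let $M$ be the $n\times n$ matrix with independent uniform signs in the boxes of
$\lambda$ and zeros elsewhere. In the expansion
\[
\Tr\big((MM^\top)^k\big)=\sum_{a_1,b_1,\ldots,a_k,b_k}\ \prod_{i\in\Z/k\Z}
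M_{a_ib_i}M_{a_{i+1}b_i},
\]
every term has expectation $0$ or $1$, and every balanced sequence gives a term
equal to $1$. Put
\[
F:=\frac1{n^2}\Tr\big((MM^\top)^2\big)
=\frac1{n^2}\sum_{a,b,a',b'}M_{ab}M_{a'b}M_{a'b'}M_{ab'} .
\]
The $\ell^k$ norm of the eigenvalues of $MM^\top$ is at most their $\ell^2$
norm. So Lemma~\ref{lem:sym} gives $(n)_k|s_\lambda|\le n^k\,\E[F^{k/2}]$, and
hence
\begin{equation}\label{eq:moment}
|s_\lambda|^{2/k}\le p^{-2}\,\|F\|_{L^{k/2}}
\le p^{-2}\big(\E F+\|F-\E F\|_{L^{k/2}}\big).
\end{equation}

A term of $F$ has nonzero mean only if $(a,b)$ and $(a',b')$ are boxes of
$\lambda$ in a common row or column. The larger of $\lambda_a$ and $\lambda'_b$
is at most $\lambda_1$, and the smaller is at most $\sqrt{\lambda_a\lambda'_b}$.
By Cauchy-Schwarz,
\[
n^2\,\E F\le\sum_{(a,b)\in\lambda}(\lambda_a+\lambda'_b)
\le n\lambda_1+\Big(n\sum_{a,b}\lambda_a\lambda'_b\Big)^{1/2}
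=n\lambda_1+n^{3/2}.
\]

A given box occurs in at most $4n$ nonzero terms of $F$, because such a term is
determined by the position of this box among the four factors and by the
diagonally opposite box. So changing one sign changes $F$ by at most $8/n$, and
$\PP(|F-\E F|\ge v)\le2e^{-nv^2/32}$. Integrating this tail gives
$\|F-\E F\|_{L^{k/2}}=O(\sqrt{k/n})$. Since $p^{-2}=1+O(k/n)$, the claim follows
from \eqref{eq:moment}.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\nu_t$}{the auxiliary measure}}

Set $D_\lambda:=\binom nr d_{\lambda^*}$. By (F1),
\begin{equation}\label{eq:dim}
\sum_{\lambda:\ \lambda_1=n-r}D_\lambda^2\le\binom nr^2r!\le\frac{n^{2r}}{r!}.
\end{equation}

\begin{lemma}\label{lem:tableaux}
Let $\beta_\lambda:=\E K_\lambda(|S_t|)$. For every $\lambda\vdash n$,
\[
\Big(1-\frac{r^2}n\Big)D_\lambda\le d_\lambda\le D_\lambda,
\qquad
\Big(1-\frac{r^2}n\Big)D_\lambda u_r^t\le\beta_\lambda\le D_\lambda u_r^t .
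\]
\end{lemma}

\begin{proof}
Since $K_\lambda(n)=d_\lambda$ and $\E\binom{|S_t|}r=\binom nr u_r^t$, it is
enough to show that
\[
\Big(1-\frac{r^2}n\Big)\binom jr d_{\lambda^*}\le K_\lambda(j)
\le\binom jr d_{\lambda^*}\qquad(0\le j\le n).
\]
A tableau counted by $K_\lambda(j)$ is determined by a choice of $r$ of the $j$
largest entries and a standard arrangement of them in $\lambda^*$. This gives
the upper bound. If $j\le n-r$, then $n-j\ge\lambda_2$, so every such choice
produces a standard tableau and equality holds. If $j>n-r$, then
\[
K_\lambda(j)\ge K_\lambda(n-r)=\binom{n-r}r d_{\lambda^*}
\ge\Big(1-\frac{r^2}n\Big)\binom nr d_{\lambda^*},
\]
because a random $r$-subset of $[n]$ meets a fixed one with probability at most
$r^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Assume that $n$ is large. The hypothesis says that $p^t\le\gamma/n$. As
$p\ge e^{-2k/n}$, it implies $kt\ge n$.

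Let $\varepsilon=(-1)^{(k-1)t}$ and $\alpha_\lambda=d_\lambda s_\lambda^t$, so
that $\alpha_{\lambda'}=\varepsilon\alpha_\lambda$. The measure $U_t^A$ is
$1+\varepsilon\sgn$ times the uniform measure on all permutations fixing $A$
pointwise. By (F1) and (F3), the class function $f=\law(X_t)-\nu_t$ satisfies
\[
\sum_\pi f(\pi)\chi_\lambda(\pi)=\alpha_\lambda-\beta_\lambda-\varepsilon\beta_{\lambda'} .
\]
Let $\Lambda=\{\lambda:r\le n/8\}$, and note that $\lambda$ and $\lambda'$ cannot
both lie in $\Lambda$. With
$z_\lambda:=\alpha_\lambda\mathbf 1_{\{\lambda\in\Lambda\}}-\beta_\lambda$, the
right-hand side equals
$z_\lambda+\varepsilon z_{\lambda'}+\alpha_\lambda\mathbf 1_{\{\lambda,\lambda'\notin\Lambda\}}$.
Thus (F2) and symmetry under conjugation give $\|f\|^2=O(\Sigma_1+\Sigma_2)$,
where
\[
\Sigma_1:=\sum_{\lambda\in\Lambda}(\alpha_\lambda-\beta_\lambda)^2,
\qquad
\Sigma_2:=\sum_{\lambda\notin\Lambda}\beta_\lambda^2
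+\sum_{\lambda\notin\Lambda,\ \lambda_1'\le\lambda_1}\alpha_\lambda^2 .
\]

\medskip\noindent\textbf{Bound on $\Sigma_1$.}
Let $\lambda\in\Lambda$. Proposition~\ref{prop:long} gives
\[
|s_\lambda^t-u_r^t|\le u_r^t\big((1+\eta_r)^t-1\big)\le t\eta_r\,(u_re^{\eta_r})^t.
\]
Hence, by Lemma~\ref{lem:tableaux},
\[
|\alpha_\lambda-\beta_\lambda|
\le D_\lambda\Big(|s_\lambda^t-u_r^t|+\frac{r^2}n\,u_r^t\Big)
\le\frac{35\,kt\,r^2}{n^2}\,D_\lambda\,(u_re^{\eta_r})^t .
\]
Put $\theta_r=(2r+32)/n\le0.3$. Since $k\ge2$, we have $\eta_r\le kr\theta_r/n$,
so $e^{\eta_r}\le p^{-r\theta_r}$ and
\[
(u_re^{\eta_r})^t\le(\gamma/n)^{r(1-\theta_r)}\le(\gamma\,n^{\theta_r-1})^r .
\]
Together with \eqref{eq:dim}, this yields
\[
\Sigma_1\le\Big(\frac{35\,kt}{n^2}\Big)^2
\sum_{1\le r\le n/8}r^4\,\frac{(n^{2\theta_r}\log n)^r}{r!}.
\]
For $r\le n^{0.9}$ we have $n^{2\theta_r}=1+o(1)$. Since
$\sum_r r^4v^r/r!=O(v^4e^v)$ for $v\ge1$, these terms sum to at most
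$n^{1+o(1)}$. For $r>n^{0.9}$ the $r$-th term is at most
$r^4(en^{0.6}\log n/r)^r\le r^42^{-r}$, so these terms sum to $O(1)$. Therefore
$\Sigma_1\le(kt)^2n^{-3+o(1)}$.

\medskip\noindent\textbf{Bound on $\Sigma_2$.}
For $v\in[1/8,1]$ we have $1-v\le e^{-v-v^2/2}<e^{-1.05v}$. Fix $c\le1/4$ so
small that $1-v+C_0\sqrt c\le e^{-1.05v}$ on this interval, and that
$e^{-1.05k/n}\le p^{1.04}$ whenever $k\le cn$. For $\lambda\notin\Lambda$ with
$\lambda_1'\le\lambda_1$, Proposition~\ref{prop:all} then gives
\[
s_\lambda^2\le e^{-1.05kr/n}\le p^{1.04r}.
\]
We also have $u_r^2\le p^{1.04r}$. By Lemma~\ref{lem:tableaux}, \eqref{eq:dim}
and $r!\ge(r/e)^r$,
\[
\Sigma_2\le2\sum_{r>n/8}\frac{n^{2r}}{r!}\Big(\frac\gamma n\Big)^{1.04r}
\le2\sum_{r>n/8}\big(8e\,\gamma^{1.04}n^{-0.04}\big)^r\le e^{-n}.
\]
The two bounds give $\|f\|\le kt\,n^{-3/2+o(1)}$.
\end{proof}

\section{From a fixed time to the hitting time}\label{sec:hitting}

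Theorem~\ref{thm:main} is trivial, for a suitable $C$, if $n$ is bounded or
$k>cn/2$. From now on we assume that $n$ is large and $2\le k\le cn/2$.

\subsection{Conditioning on the untouched set}

Define the signed measures
\[
\delta_t^A:=\PP(X_t\in\cdot\,,\ S_t=A)-\PP(S_t=A)\,U_t^A,
\]
with $\delta_t^A=0$ if $\PP(S_t=A)=0$.

\begin{prop}\label{prop:cond}
If $np^t\le\gamma$, then
$\Delta_t:=\sum_{A\subseteq[n]}\|\delta_t^A\|\le kt\,n^{-3/2+o(1)}$.
\end{prop}

\begin{proof}
For a set $T$ of $j$ cards, let $g^T:=\sum_{A\supseteq T}\delta_t^A$. We always
have $\|g^T\|\le2u_j^t$. Suppose that $j\le n/2$. Conditionally on
$T\subseteq S_t$, the first $t$ steps form a random $k$-cycle walk on the other
$m=n-j$ cards. Hence $g^T$ is exactly $u_j^t$ times the signed measure
$\law(X_t)-\nu_t$ of that smaller deck. Theorem~\ref{thm:fixed} applies to it,
because $k\le cm$ and
\[
m(1-k/m)^t\le mp^t\le\frac mn\sqrt{\log n}\le\sqrt{\log m}.
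\]
So $\|g^T\|\le u_j^t\,kt\,n^{-3/2+o(1)}$ for $j\le n/2$.

M\"obius inversion gives
$\delta_t^A=\sum_{T\supseteq A}(-1)^{|T\setminus A|}g^T$. Since
$\binom nj u_j^t\le\gamma^j/j!$,
\[
\Delta_t\le\sum_T2^{|T|}\|g^T\|
\le e^{2\gamma}\,kt\,n^{-3/2+o(1)}+2\sum_{j>n/2}\frac{(2\gamma)^j}{j!}.
\]
Here $e^{2\gamma}=n^{o(1)}$, and the last sum is at most $e^{-n}$.
\end{proof}

\subsection{The last untouched card}

For $t\ge0$, let
\[
w_t:=\PP(|S_t|=1,\ \tau=t+1)=\frac kn\,\PP(|S_t|=1).
\]

\begin{lemma}\label{lem:coupon}
The following hold.
\begin{enumerate}
\item $\PP(\tau>t)\le np^t$ and $\PP(\tau\le t)\le\exp(-np^t)$.
\item $1-k/n\le\sum_tw_t\le1$.
\item $\left|\sum_t(-1)^tw_t\right|\le k/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality is a union bound. For the second, let $E_i$ be the
event that cards $1,\ldots,i$ have all been touched by time $t$. In each of the
first $t$ supports that contains $i$, replace $i$ by a uniform card outside that
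support. The resulting sets have the law of the supports conditioned on
$i\in S_t$, and no card other than $i$ becomes untouched. Hence
$\PP(E_{i-1}\mid i\in S_t)\ge\PP(E_{i-1})$, that is,
$\PP(E_i)\le(1-p^t)\PP(E_{i-1})$. So $\PP(\tau\le t)\le(1-p^t)^n$.

(2) One cycle touches $j$ given cards with probability $(k)_j/(n)_j$. This is at
most $k/n$ times the probability that it touches the first $j-1$ of them.
Therefore
\[
\PP(|S_t|\ge2,\ S_{t+1}=\emptyset)\le\frac kn\,\PP(|S_t|\ge2,\ |S_{t+1}|\le1).
\]
Summed over $t$, the left-hand sides give $1-\sum_tw_t$, while the events on the
right are disjoint.

(3) A single untouched card survives the next step with probability $p$, so
$w_{t+1}\ge pw_t$. Thus each of the sums $\sum_{t\text{ even}}w_t$ and
$\sum_{t\text{ odd}}w_t$ is at least $p$ times the other, and both are at
most $1$.
\end{proof}

\begin{lemma}\label{lem:last}
Let $\mu_t:=\PP(X_{t+1}\in\cdot\,,\ |S_t|=1,\ \tau=t+1)$. Then
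\[
\|\mu_t-w_tU_{t+1}\|\le\frac kn\,\Delta_t+\frac2n\,w_t .
\]
\end{lemma}

\begin{proof}
Let $Q_i$ be the uniform measure on the $k$-cycles touching $i$. By the
independence of $\sigma_{t+1}$ from the past,
\[
\mu_t=\frac kn\sum_{i=1}^nQ_i*\Big(\delta_t^{\{i\}}+\PP(S_t=\{i\})\,U_t^{\{i\}}\Big).
\]
Let $\sigma\sim Q_i$ and $\pi\sim U_t^{\{i\}}$ be independent. Given $\sigma$,
the product $\sigma\pi$ is uniform among the permutations of sign
$(-1)^{(k-1)(t+1)}$ that send $i$ to $\sigma(i)$. Moreover, $\sigma(i)$ is
uniform on $[n]\setminus\{i\}$. So $Q_i*U_t^{\{i\}}$ is $U_{t+1}$ conditioned on
not fixing $i$, and $\|Q_i*U_t^{\{i\}}-U_{t+1}\|=2/n$. The lemma follows, since
convolution with $Q_i$ does not increase $\|\cdot\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $t_0$ be the least $t$ with $np^t\le\gamma$, so that
$np^{t_0}>p\gamma\ge\gamma/2$. Let $t_1=\lceil2(n/k)\log n\rceil$. By
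Lemma~\ref{lem:coupon}(1),
\begin{equation}\label{eq:window}
\PP(\tau\le t_0)+\PP(\tau>t_1)\le e^{-\gamma/2}+\frac1n .
\end{equation}
For $t_0\le t<t_1$ we apply Lemma~\ref{lem:last} and
Proposition~\ref{prop:cond}. For all other $t$ we use the trivial bound
$\|\mu_t-w_tU_{t+1}\|\le2w_t$ and \eqref{eq:window}. As $kt_1\le3n\log n$, this
gives
\[
\sum_t\|\mu_t-w_tU_{t+1}\|
\le\frac{kt_1}n\cdot kt_1\,n^{-3/2+o(1)}+\frac2n+2\Big(e^{-\gamma/2}+\frac1n\Big)
\le2e^{-\gamma/2}+n^{-1/2+o(1)}.
\]

By Lemma~\ref{lem:coupon}(2), $\|\law(X_\tau)-\sum_t\mu_t\|\le k/n$. If $k$ is
odd, then every $U_t$ equals $U$. If $k$ is even, then
$U_t=(1+(-1)^t\sgn)\,U$. In both cases, parts (2) and (3) of
Lemma~\ref{lem:coupon} give $\|\sum_tw_tU_{t+1}-U\|\le2k/n$. Adding the three
estimates and dividing by two, we obtain
\[
\dtv(X_\tau,U)\le\frac{3k}{2n}+e^{-\gamma/2}+n^{-1/2+o(1)}.
\]
Since $\gamma=\sqrt{\log n}$, the last term is $o(e^{-\gamma/2})$, and the
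theorem is proved.
\end{proof}

\begin{rmk}\label{rmk:linear}
For all $2\le k\le cn/2$ we have
$\dtv\big(X_\tau,\sum_t\PP(\tau=t)U_t\big)=o(1)$. If $k\le n/\log n$, this
follows from Theorem~\ref{thm:main}, which for even $k$ also shows that
$\sgn X_\tau=(-1)^\tau$ is asymptotically unbiased. If $k>n/\log n$, then
$t_1=O((\log n)^2)$. Since $\{S_t=\emptyset\}=\{\tau\le t\}$,
\[
\PP(X_{t+1}\in\cdot\,,\ \tau=t+1)-\PP(\tau=t+1)\,U_{t+1}
=\delta_{t+1}^\emptyset-\law(\sigma_1)*\delta_t^\emptyset .
\]
By Proposition~\ref{prop:cond}, the norms of these measures for $t_0\le t<t_1$
sum to at most $n^{-1/2+o(1)}$. The other times are covered by
\eqref{eq:window}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BSZ} N.~Berestycki, O.~Schramm and O.~Zeitouni,
\emph{Mixing times for random $k$-cycles and coalescence-fragmentation chains},
Ann. Probab. \textbf{39} (2011), 1815--1843.

\bibitem{BS} N.~Berestycki and B.~\c{S}eng\"ul,
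\emph{Cutoff for conjugacy-invariant random walks on the permutation group},
Probab. Theory Related Fields \textbf{173} (2019), 1197--1241.

\bibitem{DS} P.~Diaconis and M.~Shahshahani,
\emph{Generating a random permutation with random transpositions},
Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{FS} V.~F\'eray and P.~\'Sniady,
\emph{Asymptotics of characters of symmetric groups related to Stanley character
formula}, Ann. of Math. (2) \textbf{173} (2011), 887--906. Numbering as in
arXiv:math/0701051.

\bibitem{FH} W.~Fulton and J.~Harris,
\emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{Hough} B.~Hough,
\emph{The random $k$ cycle walk on the symmetric group},
Probab. Theory Related Fields \textbf{165} (2016), 447--482.

\bibitem{JN} Vanshika Jain and E.~Nestoridi,
\emph{Hitting-time mixing for the star transposition shuffle},
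arXiv:2608.13727 (2026).

\bibitem{JS} Vishesh Jain and M.~Sawhney,
\emph{Hitting time mixing for the random transposition walk},
arXiv:2410.23944 (2024).

\bibitem{McD} C.~McDiarmid,
\emph{On the method of bounded differences}, in Surveys in Combinatorics 1989,
London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{NOT} E.~Nestoridi and S.~Olesker-Taylor,
\emph{Limit profiles for reversible Markov chains},
Probab. Theory Related Fields \textbf{182} (2022), 157--188.

\bibitem{OTT} S.~Olesker-Taylor, L.~Teyssier and P.~Th\'evenin,
\emph{Sharp character bounds and cutoff for symmetric groups},
arXiv:2503.12735 (2025).

\bibitem{SSZZ} C.~Shang, J.~Shen, J.~Zeng and X.~Zhang,
\emph{Hitting time mixing for random $k$-cycles},
arXiv:2607.19658 (2026).

\bibitem{Shen} J.~Shen,
\emph{The $k$-cycle shuffling with repeated cards},
arXiv:2603.27433 (2026).

\bibitem{Tey20} L.~Teyssier,
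\emph{Limit profile for random transpositions},
Ann. Probab. \textbf{48} (2020), 2323--2343.

\bibitem{Tey26} L.~Teyssier,
\emph{Cutoff profiles for conjugacy invariant random walks on symmetric groups},
arXiv:2605.28770 (2026).

\end{thebibliography}

\end{document}
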